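\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\cn}{\operatorname{cr}}
\newcommand{\lcr}{\overline{\operatorname{cr}}}
\newcommand{\dist}{\operatorname{dist}}

\renewenvironment{proof}
{\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{1mm}}

\title{Approximating the rectilinear crossing number of low-degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The \emph{crossing number} of a graph is the least number of crossings with which it can be drawn in the plane. The \emph{rectilinear crossing number} is the least number when the edges must be segments, and it can be arbitrarily larger. In 1992, Bienstock and Dean proved that a graph with maximum degree $\Delta$ and crossing number $k$ has rectilinear crossing number $O(\Delta k^2)$.

We improve this bound to $O(\Delta k\log k\log\log k)$, which is optimal up to the logarithmic factors. We also give a polynomial-time algorithm that turns any drawing of an $n$-vertex graph with $k$ crossings into a straight-line drawing with $O(\Delta^2k\log n\log\log n)$ crossings. Combined with an algorithm of Chuzhoy and Tan, it approximates the rectilinear crossing number of bounded-degree graphs within a factor of $n^{o(1)}$, with no additive error.
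\end{abstract}

\section{Introduction}

In a \emph{drawing} of a graph $G$, the vertices are distinct points of the plane, and each edge is a simple arc that joins its endpoints and avoids all other vertices. A \emph{crossing} is a common interior point of two edges, and no point may be interior to three edges. The \emph{crossing number} $\cn(G)$ is the least number of crossings in a drawing of $G$. Schaefer's survey \cite{Sch} gives a thorough account of this parameter and its many variants.

This paper is about the cost of insisting on straight edges. In a \emph{straight-line drawing}, every edge is a segment and no three vertices are collinear. The least number of crossings in such a drawing is the \emph{rectilinear crossing number} $\lcr(G)$. By F\'ary's theorem \cite{F}, straight edges cost nothing when $G$ is planar. Bienstock and Dean \cite{BD93} extended this to $\cn(G)\le 3$, and showed that $\lcr(G)$ is unbounded among graphs with $\cn(G)=4$. Their examples have vertices of large degree, and this is unavoidable: they proved in \cite{BD92} that every graph with maximum degree $\Delta$ satisfies
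\begin{equation}\label{bd}
\lcr(G)=O(\Delta\cdot\cn(G)^2).
\end{equation}
Shahrokhi, S\'ykora, Sz\'ekely, and Vrt'o \cite{SSSV} showed that every $n$-vertex graph can be drawn in convex position with $O((\cn(G)+\sum_v d(v)^2)\log n)$ crossings. This gives $\lcr(G)=O(\Delta\cn(G)\log n)$ when $G$ has at least $4n$ edges, but it says little when the crossing number is much smaller than $n$. As far as we know, the exponent $2$ in (\ref{bd}) has not been lowered, even for bounded $\Delta$.

The same gap appears on the algorithmic side. Computing $\lcr(G)$ is NP-hard \cite{B}. Fox, Pach, and Suk \cite{FPS} approximated it with additive error $o(n^4)$, which gives ratio $1+o(1)$ for dense graphs, and Sol\'e-Pi \cite{SP} did the same for $\cn(G)$. For bounded-degree graphs, the method of Even, Guha, and Schieber \cite{EGS}, with the separators of Arora, Rao, and Vazirani \cite{ARV}, finds a straight-line drawing with $O((n+\cn(G))\log^2n)$ crossings. For the ordinary crossing number the additive term has been removed: Chuzhoy and Tan \cite{CT} gave a randomized polynomial-time algorithm with approximation ratio
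\begin{equation}\label{ct}
2^{O((\log n)^{7/8}\log\log n)}\cdot\Delta^{O(1)}.
\end{equation}
Its drawings are not straight, however, and (\ref{bd}) squares the number of crossings. The best ratio for $\lcr(G)$ that we can extract from these results is $n^{1/2+o(1)}$ for bounded $\Delta$.

Our main result replaces the quadratic bound (\ref{bd}) by an almost linear one.

\begin{theorem}\label{main}
Every graph $G$ with maximum degree $\Delta$ and crossing number $k\ge4$ satisfies
$$\lcr(G)=O(\Delta k\log k\log\log k).$$
\end{theorem}

At the price of a second factor of $\Delta$, the straightening can be done efficiently.

\begin{theorem}\label{alg}
Let $G$ be an $n$-vertex graph with maximum degree $\Delta$. Given a drawing of $G$ with $k$ crossings, one can compute in polynomial time a straight-line drawing of $G$ with $O(\Delta^2k\log n\log\log n)$ crossings.
\end{theorem}

Here the input drawing is given combinatorially, and the output has rational coordinates with polynomially many bits. Since $\cn(G)\le\lcr(G)$, every approximation algorithm that draws $G$ with few crossings now yields one for $\lcr(G)$. Applying Theorem \ref{alg} to the output of \cite{CT}, we obtain the following.

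\begin{corollary}
There is a randomized polynomial-time algorithm that, with high probability, finds a straight-line drawing of a given graph $G$ with at most
$$2^{O((\log n)^{7/8}\log\log n)}\cdot\Delta^{O(1)}\cdot\lcr(G)$$
crossings. In particular, the rectilinear crossing number can be approximated within a factor of $n^{o(1)}$ whenever $\Delta=n^{o(1)}$.
\end{corollary}

Only the logarithmic factors in Theorem \ref{main} can be improved. This is essentially contained in the construction of Bienstock and Dean \cite{BD93}, and we include a short proof.

\begin{theorem}\label{lower}
For all $\Delta\ge16$ and $k\ge8$, there is a graph $G$ with maximum degree at most $\Delta$ such that $\cn(G)\le k$ and $\lcr(G)=\Omega(\Delta k)$.
\end{theorem}

Both upper bounds come from one idea. The crossings of a drawing lie in a part of it that has size $O(k)$, and we replace this part by a spanning forest of low stretch. The result is a plane graph, in which the forest is induced. We draw this graph so that the segment between two vertices of a tree behaves like the path between them, and then put the missing edges back as segments.

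\medskip

\noindent\textbf{Organization.} Section \ref{forests} strengthens F\'ary's theorem in the way just described. Section \ref{stretch} bounds the number of crossings in terms of the stretch of the forest. Theorems \ref{main}, \ref{alg}, and \ref{lower} are proved in Sections \ref{mainsect}, \ref{algsect}, and \ref{lowersect}, respectively.

Graphs have no loops or multiple edges, implied constants are absolute, and $\log$ denotes the binary logarithm.

\section{Induced forests and F\'ary's theorem}\label{forests}

A \emph{straightening} of a plane graph $H$ is a crossing-free straight-line drawing of $H$ in which the edges leave each vertex in the same counterclockwise order as in $H$. Let $T$ be a tree in $H$, and write $T[x,y]$ for the path in $T$ between $x$ and $y$. A triple $(x_1,x_2,x_3)$ is a \emph{tripod} if, for some vertex $m$ of $T$, its members lie in three different components of $T-m$, and the edges from $m$ to these components appear in counterclockwise order. We say that $T$ is \emph{well drawn} in a straightening of $H$ if the following hold.

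\begin{enumerate}
\item[(i)] For distinct $x,y\in T$, the segment $xy$ meets no edge of $H$ that is vertex-disjoint from $T[x,y]$.
\item[(ii)] The segments $xy$ and $x'y'$ are disjoint whenever $T[x,y]$ and $T[x',y']$ are.
\item[(iii)] Every tripod spans a counterclockwise triangle.
\end{enumerate}

\noindent These conditions are preserved by small perturbations and by orientation-preserving affine maps.

\begin{theorem}\label{fary}
Let $F$ be an induced forest in a plane graph $H$. Then $H$ has a straightening in which every component of $F$ is well drawn, and segments spanned by different components are disjoint.
\end{theorem}

For drawings that put an induced path, or a more general set of vertices, on a line, see Da Lozzo et al.~\cite{DL}. As in the usual proof of F\'ary's theorem, we will contract and then split vertices.

We may assume that $H$ is a triangulation with no outer vertex in $F$. Indeed, we can assume that $H$ has at least three vertices, and make it connected by adding paths of length two through new vertices. Then we \emph{fill} each face: if its boundary walk is $v_1\ldots v_m$, we add a cycle $z_1\ldots z_m$, join $z_i$ to $v_i$ and $v_{i+1}$, and add one more vertex adjacent to every $z_i$. We take a triangle of new vertices as the outer face. No two old vertices have been joined, so $F$ is still induced. Straightenings of triangulations will always keep the outer face.

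The \emph{star} of a set $S$ of inner vertices is the open region formed by $S$ and the interiors of the edges and faces incident with $S$. Condition (i) says that the segment $xy$ stays in the star of $T[x,y]$. Different components of $F$ are non-adjacent, so their stars are disjoint. Hence the last assertion of Theorem \ref{fary} follows from (i).

Let $S$ be a connected set of inner vertices. Let $R(S)$ be the union of the closed faces incident with $S$ and of all faces that they separate from the outer face in the dual graph. The faces in $R(S)$ form a connected set in the dual graph, and so do the remaining faces. Hence $R(S)$ is a disk bounded by a cycle $C(S)$. Every edge of $C(S)$ forms a face with a vertex of $S$ on its inner side, which we call its \emph{apex}. To \emph{contract} $S$ is to replace everything inside $C(S)$ by one vertex adjacent to all vertices of $C(S)$. The result is again a triangulation.

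Suppose that $S'$ is another such set, disjoint from $S$ and not adjacent to it. Then $S'$ misses $C(S)$. If $S'$ lies inside $C(S)$, then $R(S')\subsetneq R(S)$, since the faces along $C(S)$ do not belong to $R(S')$. If each of the two sets lies outside the cycle of the other, then $R(S)$ and $R(S')$ have disjoint interiors. This is because the faces of $R(S)$ are then not incident with $S'$, so either all or none of them belong to $R(S')$, and those incident with $S$ do not.

We will use Floater's version of Tutte's barycentric embedding theorem \cite{T}.

\begin{theorem}[\cite{Fl}]\label{floater}
Place the boundary cycle of a triangulated disk on a strictly convex polygon. For each interior vertex, choose positive weights on its neighbors. There is a unique placement in which every interior vertex is the weighted average of its neighbors, and it is a crossing-free drawing of the disk.
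\end{theorem}

One coordinate of this drawing can be prescribed by a suitable choice of the weights, a device used for instance in \cite{CEGL}.

Call a leaf $y$ of $T$ \emph{exposed} if some line through $y$ has all other vertices of $T$ strictly on one side, and all neighbors of $y$ not in $T$ strictly on the other. The next lemma is the splitting step.

\begin{lemma}\label{split}
Let $T$ be an induced tree of inner vertices in a triangulation $H$. Let $u\in T$, let $Y$ be a nonempty set of leaves of $T$ adjacent to $u$, and put $K=\{u\}\cup Y$. Assume that no vertex of $T-K$ lies inside $C(K)$. Let $H'$ be obtained by contracting $K$ to a vertex, again called $u$. Suppose that $H'$ has a straightening in which $T'=T-Y$ is well drawn and one of the following holds.
\begin{enumerate}
\item[(A)] $T=K$, and for each $y\in Y$, the edges of $C(K)$ with apex $y$ subtend a total angle less than $\pi$ at $u$.
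\item[(B)] $u$ is an exposed leaf of $T'$.
\end{enumerate}
Then $H$ has a straightening in which $T$ is well drawn, every $y\in Y$ is exposed, and the exposed leaves of $T'$ other than $u$ stay exposed. Up to an affine map and an arbitrarily small perturbation, it differs from the given one only inside $C(K)$.
\end{lemma}

\begin{proof}
Keep $u$ in its place, which we take as the origin of coordinates $(s,t)$. In case (B), let $p$ be the neighbor of $u$ in $T'$. Taking the exposing line as the $s$-axis and compressing the $s$-coordinate, we may assume that the neighbors of $u$ other than $p$ lie in the cone $V^+=\{t>|s|\}$, and that $T'-u$ lies in the opposite cone $V^-$.

Write $C(K)=w_1\ldots w_r$ in counterclockwise order, and let $a_i\in K$ be the apex of $w_iw_{i+1}$. Call $y\in Y$ \emph{visible} if it is one of the $a_i$. Since $K-y$ is connected, planarity shows that the edges with apex $y$ are consecutive. The angle that they subtend at $u$ is the \emph{wedge} of $y$. In case (B), both edges of $C(K)$ at $p$ have apex $u$, so the wedges lie in $V^+$. In either case, every wedge is smaller than $\pi$.

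\smallskip
\noindent\emph{Step 1: the visible leaves.} Let $\Gamma$ be the circle of small radius $\varepsilon$ about $u$. Place each visible $y$ where $\Gamma$ meets the bisector of its wedge. Every $w_i$ in the closed wedge makes an angle less than $\pi/2$ with the bisector. For small $\varepsilon$, it therefore lies strictly beyond the tangent to $\Gamma$ at $y$.

If $a_{i-1}\ne a_i$, then the edges $a_{i-1}w_i$ and $w_ia_i$, together with $T[a_{i-1},a_i]$, bound a triangle or a quadrilateral. Its vertices are $u$, $w_i$, and one or two visible leaves. We call it the \emph{lens} at $w_i$. In $H$, the lenses and the faces $a_iw_iw_{i+1}$ tile the inside of $C(K)$. For small $\varepsilon$, all these tiles are drawn as strictly convex polygons with the correct orientation. Hence they also tile the inside of $C(K)$ in the drawing.

\smallskip
\noindent\emph{Step 2: the lenses.} Consider the lens at $w=w_i$. Its \emph{base} is the chord of $\Gamma$ that joins its two visible leaves or, if it has only one, joins this leaf to the point where $uw$ meets $\Gamma$. Let $h$ be the affine function that vanishes on the base and has $h(w)=1$. Then $h(u)<0$. Let $Z$ be the set of vertices inside the lens that are not in $T$. We claim that the lens can be drawn with its interior vertices from $Y$ on the base, and with $Z$ as close to $w$ as we please.

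Every minimal separating set of a triangulation induces a cycle, so $H-T$ is connected. As $w$ is the only boundary vertex of the lens not in $T$, each vertex of $Z$ is joined to $w$ by a path in $Z\cup\{w\}$. For $z\in Z$, give weight $\eta$ to its neighbors in $T$ and weight $1$ to its other neighbors. Assign height $h(u)$ to $u$, height $1$ to $w$, and height $0$ to the vertices of $Y$. Define the heights on $Z$ by requiring each to be the weighted average of the heights of the neighbors. For $\eta=0$, this linear system has a unique solution, which is identically $1$. So for small $\eta>0$, all heights on $Z$ are close to $1$.

Now an interior vertex $y\in Y$ has one neighbor of negative height, namely $u$, and its other neighbors have positive height. Hence we can choose positive weights at $y$ for which the average height is $0$. Apply Theorem \ref{floater} with these weights. By uniqueness, the value of $h$ at every vertex is its assigned height. Since $w$ is the only point of the lens where $h$ is maximal, the claim follows.

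\smallskip
\noindent\emph{Step 3: convex position.} For each base, replace the arc of $\Gamma$ that it cuts off by a very flat circular arc with the same endpoints. This gives a strictly convex closed curve $\Gamma'$ around $u$, contained in the disk bounded by $\Gamma$. Move the leaves that are not visible radially from the bases to $\Gamma'$. If the arcs are flat enough, the drawing remains crossing-free. Now $Y$ lies on $\Gamma'$, in the order of the edges at $u$.

For $y\in Y$, let $\ell_y$ be the tangent to $\Gamma$ at $y$ if $y$ is visible, and the tangent to $\Gamma'$ otherwise. In both cases $\ell_y$ supports $\Gamma'$, so $K-y$ lies strictly on its inner side. The neighbors of $y$ not in $T$ lie strictly on its outer side. Indeed, for visible $y$, they are vertices $w_i$ of its closed wedge or are close to such vertices. For the other $y$, they are close to the vertex $w$ of the lens, and $\ell_y$ is close to the line of the base.

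In case (B), $Y$ and all modified arcs lie in $V^+$. Thus each $\ell_y$, and each line through two vertices of $Y$, has slope between $-1$ and $1$ and contains a point of $V^+$. Consequently,
\begin{equation}\label{below}
\mbox{$u$ and all vertices of $T'-u$ lie strictly below each of these lines.}
\end{equation}
In both cases, $\ell_y$ exposes $y$. The other exposed leaves stay exposed when $\varepsilon$ is small.

\smallskip
\noindent\emph{Step 4: $T$ is well drawn.} We choose $\varepsilon$ first, then $\eta$, and then the flat arcs. Let $x,x'\in T$ be distinct. If neither is in $K$, then $T[x,x']$ avoids $K$ and nothing in its star has changed, so (i) holds.

Suppose that $x\in K$. Then $u\in T[x,x']$. The segment $xx'$ lies within distance $\varepsilon$ of the set $\sigma$, where $\sigma$ is the old segment $ux'$ if $x'\notin K$, and the point $u$ if $x'\in K$. Let $e$ be an edge vertex-disjoint from $T[x,x']$. There are three possibilities.
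\begin{itemize}
\item If $e$ is an edge of $H'$, then it misses $\sigma$. So it misses $xx'$ for small $\varepsilon$.
\item If $e$ has an endpoint $y\in Y$, then $\ell_y$ separates $e$ from $xx'$.
\item Otherwise, both endpoints of $e$ lie in $Z\cup\{w\}$ for some lens. As $w\notin\sigma$, the edge $e$ misses $xx'$ for small $\varepsilon$ and $\eta$.
\end{itemize}
This proves (i). Of two disjoint nontrivial paths in $T$, at least one avoids $K$. The segment of the other is unchanged or is within $\varepsilon$ of an old segment or of the point $u$. So (ii) is inherited from $T'$.

A tripod with at most one member in $K$ becomes a tripod of $T'$ after contraction, and it keeps its orientation for small $\varepsilon$. If a tripod has at least two members in $K$, then these lie in $Y$. Three vertices of $Y$ are correctly oriented because they lie on $\Gamma'$ in the right order. Finally, let $y,y'\in Y$ and $x\notin K$, where $up,uy,uy'$ is the counterclockwise order at $u$. Since $y,y'\in V^+$ and $p\in V^-$, the triangle $uyy'$ is counterclockwise. By (\ref{below}), so is $xyy'$. This proves (iii). A small perturbation removes all collinear triples.
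\end{proof}

\medskip
\noindent\emph{Proof of Theorem \ref{fary}.} We use induction on the number of components of $F$, starting from F\'ary's theorem. Choose a component $T$ with $R(T)$ minimal, so that no other component lies inside $C(T)$. Contract $T$ to a vertex $c$, and take a straightening in which the other components are well drawn. Apart from affine maps and small perturbations, we will change it only inside $C(T)$. The stars of the other components lie outside $C(T)$, so these components will stay well drawn.

Give each vertex of $T$ a weight equal to the total angle subtended at $c$ by the edges of $C(T)$ of which it is the apex. The weights add up to $2\pi$, so there is a vertex $\rho$ such that every component of $T-\rho$ has weight at most $\pi$. The edges of $C(T)$ with apex in a given component are consecutive, and no three vertices are collinear. Hence every component has weight less than $\pi$. Root $T$ at $\rho$, and let $T_y$ be the subtree rooted at $y$.

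Let $y\neq\rho$ have parent $p$. We claim that $p$ lies on $C(T_y)$, and that the rest of $T-T_y$ lies outside $C(T_y)$. By the choice of $\rho$, some edge of $C(T)$ has its apex $a$ in $T-T_y$. The corresponding face is not in $R(T_y)$, so $a$ is not inside $C(T_y)$, and $T[y,a]$ meets this cycle. Since $T$ is induced, $p$ is the only vertex of $T$ that can lie on $C(T_y)$. Both edges of $C(T_y)$ at $p$ have apex $y$, so $py$ is the only edge at $p$ inside the cycle. As $T-T_y$ is connected, the claim follows.

Let $A$ be a set of vertices of $T$, none of which is an ancestor of another. By the claim, the disks $R(T_y)$, $y\in A$, have disjoint interiors. Let $H_A$ be obtained by contracting each of these $T_y$ to a vertex, again called $y$. Then $T$ becomes an induced tree of $H_A$. We have a straightening of $H_{\{\rho\}}$, and $H_\emptyset=H$.

Starting from $A=\{\rho\}$, repeatedly replace a vertex $u\in A$ by the set $Y$ of its children, and call the new set $A'$. If $Y=\emptyset$, then $H_{A'}=H_A$. Otherwise, in $H_{A'}$, the set $K=\{u\}\cup Y$ lies inside $C(T_u)$ and contains the apex of every edge of this cycle. So $C(K)=C(T_u)$, and $H_A$ is obtained from $H_{A'}$ by contracting $K$. Apply Lemma \ref{split}, using (A) in the first step and (B) afterwards. After each step, the current tree is well drawn and all vertices of the current set are exposed. When this set becomes empty, we have the required straightening.\qed

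\section{Low-stretch forests and crossings}\label{stretch}

Spanning trees of small average stretch were introduced by Alon, Karp, Peleg, and West \cite{AKPW}. We use the following bound of Abraham and Neiman.

\begin{theorem}[\cite{AN}]\label{an}
Given a connected graph with $m\ge4$ edges, one can find in polynomial time a spanning tree $T$ such that the sum of $\dist_T(x,y)$ over all edges $xy$ is $O(m\log m\log\log m)$.
\end{theorem}

By a \emph{spanning forest}, we mean the union of one spanning tree from each component.

\begin{lemma}\label{walks}
Let $P$ be a graph with at most $\ell$ edges, where $\ell\ge4$, and let $\mathcal W$ be a family of walks in $P$ of total length at most $\ell$. In polynomial time, one can find a spanning forest $F$ of $P$ such that the distances in $F$ between the ends of the walks add up to $O(\ell\log\ell\log\log\ell)$.
\end{lemma}

\begin{proof}
Replace each edge of $P$ by parallel paths of length two, one for each time the edge is used by a walk and one more. The new graph has at most $4\ell$ edges. Apply Theorem \ref{an} to its components, and let $F$ consist of the edges of $P$ for which an entire path was selected. This is a spanning forest of $P$, in which distances are half those in the selected forest. The triangle inequality along the walks gives the bound.
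\end{proof}

A drawing is \emph{simple} if adjacent edges do not cross and no two edges cross twice. It is well known that any drawing can be made simple, in polynomial time, without increasing the number of crossings.

Let $\mathcal D$ be a simple drawing of $G$ with $k$ crossings, and let $X_0$ be the set of endpoints of its crossed edges. Thus $|X_0|\le4k$. Let $X_0\subseteq U\subseteq V(G)$. We call the edges of $G[U]$ \emph{internal} and all other edges \emph{external}, so the external edges are uncrossed. Let $P(U)$ be the plane graph obtained from the drawing of $G[U]$ by turning every crossing into a vertex. Each internal edge $e$ becomes a path $\gamma_e$ in $P(U)$.

Fix a spanning forest $F$ of $P(U)$. For an internal edge $e$, let $Q_e$ be the path in $F$ between its endpoints, and let $|Q_e|$ be the length of this path. A straight-line drawing of $G$ \emph{follows} $F$ if it has the following properties.

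\begin{enumerate}
\item[(a)] No two external edges cross, and an external edge crosses an internal edge $e$ only if it has an endpoint on $Q_e$.
\item[(b)] Internal edges $e$ and $f$ do not cross if $Q_e$ and $Q_f$ are disjoint.
\item[(c)] Every tripod of $F$ with all three members in $U$ spans a counterclockwise triangle.
\end{enumerate}

\begin{lemma}\label{count}
Suppose that the vertices in $U$ have degree at most $\Delta$ in $G$, where $\Delta\ge2$. Then every straight-line drawing of $G$ that follows $F$ has at most
$$k+2\Delta\sum_{e\ \mathrm{internal}}|Q_e|$$
crossings.
\end{lemma}

\begin{proof}
Suppose that $e$ and $f$ cross in the straight-line drawing but not in $\mathcal D$. We claim that one of them, say $e$, is internal, and that the arc of the other in $\mathcal D$ contains a vertex of $Q_e$. This suffices, because $Q_e$ has at most $2|Q_e|$ vertices, and each of them lies on at most $\Delta$ arcs.

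If one of the edges is external, the claim is (a). So let both be internal, and suppose that $\gamma_f$ misses $Q_e$ and $\gamma_e$ misses $Q_f$. Crossing segments have no common endpoint, so $\gamma_e$ and $\gamma_f$ are disjoint. By (b), the intersection $M=Q_e\cap Q_f$ is a nonempty path, possibly a single vertex. It contains no endpoint of $e$ or $f$. Thus the tree $Q_e\cup Q_f$ consists of $M$ and four legs, which end at the four endpoints.

By (c), any three of these leaves are oriented according to their cyclic order around the tree. So the four points are in convex position in this order. Since the segments cross, the endpoints of $e$ and $f$ alternate around the tree. In other words, the two legs of $Q_f$ leave $M$ on different sides of $Q_e$.

The path $\gamma_e$ avoids $M$, so it has a subpath that joins the two legs of $Q_e$ and is internally disjoint from $Q_e$. Together with a part of $Q_e$, this subpath forms a cycle $Z$ through $M$ in the plane graph $P(U)$. The legs of $Q_f$ start on different sides of $Z$ and do not meet it again. Hence $Z$ separates the endpoints of $f$. But $\gamma_f$ is disjoint from $Z\subseteq Q_e\cup\gamma_e$, a contradiction.
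\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainsect}

Let $\mathcal D$ be a simple drawing of $G$ with $k=\cn(G)$ crossings, and take $U=X_0$. The graph $P(U)$ is planar, has no multiple edges, and has at most $5k$ vertices. So it has at most $15k$ edges, and these are partitioned by the paths $\gamma_e$. By Lemma \ref{walks}, it has a spanning forest $F$ with
\begin{equation}\label{total}
\sum_{e\ \mathrm{internal}}|Q_e|=O(k\log k\log\log k).
\end{equation}

Let $H$ be the plane graph formed by $F$, the vertices of $G$ outside $U$, and the external edges, all drawn as in $\mathcal D$. Every external edge has an endpoint outside $U$, so $F$ is an induced forest in $H$. Take the straightening of $H$ given by Theorem \ref{fary}. Keep the positions of the vertices of $G$, and draw all edges of $G$ as segments, perturbing slightly to avoid triple crossings.

The external edges are edges of $H$, and each internal edge is a segment spanned by a component of $F$. Hence (i) gives (a), condition (ii) and the last assertion of Theorem \ref{fary} give (b), and (iii) gives (c). The drawing therefore follows $F$. By Lemma \ref{count} and (\ref{total}), it has $O(\Delta k\log k\log\log k)$ crossings.\qed

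\section{A polynomial-time algorithm}\label{algsect}

The scales in Lemma \ref{split} shrink quickly, and we have no polynomial bound on the number of bits that it uses. To prove Theorem \ref{alg}, we enlarge $U$ so that external edges meet the forest only at leaves. Then each tree can be drawn on the boundary of a convex face. The first step below is a variant of the greedy spanner construction of Alth\"ofer et al.~\cite{ADDJS}.

\medskip
\noindent\textbf{The algorithm.} Input: a drawing $\mathcal D$ of $G$ with $k$ crossings. We may assume that $\mathcal D$ is simple, so that $k\le n^4$. We may also assume that $k\geq1$, since planar graphs can be straightened in polynomial time.

\begin{enumerate}
\item Let $W$ be the graph on $X_0$ with no edges. As long as $G$ has a path of length $2$ or $3$ whose inner vertices are outside $W$, and whose ends are in $W$ at distance at least $8$ in $W$ (possibly infinite), add such a path to $W$. Let $X$ be the final vertex set of $W$.

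\item Let $Y$ be the set of vertices outside $X$ with a neighbor in $X$, and put $U=X\cup Y$. For $y\in Y$, choose a neighbor $\pi(y)\in X$. For $x\in X$, put $\pi(x)=x$. For each internal edge $e=ab$, choose a walk from $\pi(a)$ to $\pi(b)$ in $P(X)$: take $\gamma_e$ if $a,b\in X$, and a shortest path in $W$ otherwise. Apply Lemma \ref{walks} to $P(X)$ and these walks. Add the edges $y\pi(y)$, $y\in Y$, to the resulting forest, and call the result $F$.

\item For each component $T$ of $F$, walk counterclockwise around $T$ in $\mathcal D$. Let $Z_T$ be a cycle of new edges that follows this walk closely and passes once through each vertex of $U\cap T$, at one of its visits. Delete all internal edges. Keep the faces bounded by the cycles $Z_T$. Make the graph connected and fill its other faces as in Section \ref{forests}, and choose a triangle of new vertices as the outer face.

\item Compute Tutte's barycentric drawing of this plane graph. Keep the positions of the vertices of $G$, perturb them into general position, and return the resulting straight-line drawing of $G$.
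\end{enumerate}

We first bound $|X|$. Every edge of $W$ has an endpoint outside $X_0$, so it is uncrossed. Thus $W$ is a plane subgraph of $P(X)$. Consider a cycle in $W$, and the last added path that shares an edge with it. The cycle contains the whole path, and the rest of the cycle joins the ends of the path in the earlier graph. So every cycle has length at least $10$.

Suppose that $t$ paths were added. Then $|X|\le|X_0|+2t$, and $W$ has $|X|-|X_0|+t$ edges. By Euler's formula, it has at most $5|X|/4$ edges. Hence $t-|X_0|\le(|X_0|+2t)/4$, which gives $t\le5|X_0|/2$ and
$$|X|\le6|X_0|\le24k.$$
It follows that $|U|=O(\Delta k)$, and by planarity there are $O(\Delta k)$ internal edges.

Let $ab$ be an internal edge with an endpoint in $Y$. Either $\pi(a)=\pi(b)$, or these two vertices are joined by a path of length $2$ or $3$ with inner vertices in $Y$. Since Step 1 has terminated, their distance in $W$ is at most $7$. So the walks in Step 2 exist, and their total length is $O(\Delta k)$. In particular, both endpoints of every internal edge lie in the same component of $F$, and $F$ is a spanning forest of $P(U)$. As $\Delta k\le n^5$, Lemma \ref{walks} gives
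\begin{equation}\label{total2}
\sum_{e\ \mathrm{internal}}|Q_e|=O(\Delta k\log n\log\log n).
\end{equation}

No external edge has an endpoint in $X$, and each $y\in Y$ is a leaf of $F$. So $Z_T$ can pass through $y$ with the edge $y\pi(y)$ on its inner side and all external edges at $y$ on its outer side. Hence $Z_T$ does bound a face in Step 3. Each $T$ contains a crossing and the four endpoints of the edges through it, so $Z_T$ has length at least $4$.

The cycles $Z_T$ are pairwise disjoint. They are also induced, since no external edge joins two vertices of $U$. All other faces are triangles. Therefore any two faces meet in at most a vertex or an edge, which implies that the graph is $3$-connected. By Tutte's theorem \cite{T}, its barycentric drawing is crossing-free and has strictly convex faces. The coordinates solve a linear system with small integer coefficients. So they have polynomially many bits, and so does a perturbation small enough to keep the drawing crossing-free and its faces strictly convex. The algorithm thus runs in polynomial time.

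It remains to check that the output follows $F$. The external edges belong to Tutte's drawing, and every internal edge is a chord or a side of a face $Z_T$. So external edges are not crossed at all, and chords of different faces do not cross. If $Q_e$ and $Q_f$ are disjoint paths in the same tree $T$, then an edge of $T$ separates them. Its two sides occupy complementary intervals of $Z_T$, so the chords $e$ and $f$ do not cross. Finally, for each $m\in T$, the components of $T-m$ occupy disjoint intervals of $Z_T$, in the order of the edges at $m$. This gives (c). By Lemma \ref{count} and (\ref{total2}), the output has $O(\Delta^2k\log n\log\log n)$ crossings, which proves Theorem \ref{alg}.\qed

\section{The dependence on the maximum degree}\label{lowersect}

\emph{Proof of Theorem \ref{lower}.} We combine the thick edges of Bienstock and Dean \cite{BD93} with an obstruction to straightening due to Thomassen \cite{Th}. Fix two vertices $u$ and $v$. A \emph{gadget} has four further vertices $a,b,a',b'$, eight \emph{thick} edges
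$$ua,\ ab,\ bv,\ ua',\ a'b',\ b'v,\ aa',\ bb',$$
and four \emph{thin} edges $ub$, $av$, $ub'$, $a'v$. Take four gadgets that share only $u$ and $v$, and let $B$ be the planar graph of their thick edges. Let $G_0$ be obtained by replacing every thick edge with $m=\lfloor\Delta/8\rfloor-1$ parallel paths of length two. Its maximum degree is $8m+8\le\Delta$. Drawing the thin edges next to the paths $uabv$ and $ua'b'v$ shows that $\cn(G_0)\le8$.

Suppose that $G_0$ has a straight-line drawing with fewer than $m/2$ crossings. Then each thick edge has an uncrossed path, and these paths form a plane subdivision of $B$ that no edge crosses. The thick edges of a gadget, together with a path from $u$ to $v$ through another gadget, form a subdivided triangular prism, whose faces are determined. So each gadget has the three faces $uaa'$, $abb'a'$, $bb'v$, and two \emph{side faces} along $uabv$ and $ua'b'v$. The gadgets appear in some cyclic order around $u$, and only consecutive ones share a face. Hence one of the gadgets is incident only with bounded faces.

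In this gadget, $ub$ and $av$ must both run in the side face along $uabv$, where they cross at a point $z$. Likewise, $ub'$ and $a'v$ cross at a point $z'$ in the other side face. The simple quadrilateral $uzvz'$ has $a,b,a',b'$ on one side. This side is covered by the five closed faces of the gadget, so it is the bounded side. The segment $zb$ lies on this side and extends $uz$, so the angle at $z$ exceeds $\pi$. The same holds at $z'$, which is impossible in a quadrilateral.

Thus $\lcr(G_0)\ge m/2=\Omega(\Delta)$. The disjoint union of $\lfloor k/8\rfloor$ copies of $G_0$ has the required properties.\qed

\section{Concluding remarks}

The proof of Theorem \ref{main} applies to any simple drawing with $k$ crossings, and it uses only the degrees of the endpoints of crossed edges. If we subdivide every crossed edge twice, close to its ends, then these degrees become $2$. This gives a version with no dependence on the maximum degree.

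\begin{theorem}
Every graph with crossing number $k\ge4$ has a drawing with $O(k\log k\log\log k)$ crossings in which at most $2k$ edges are polygonal paths with two bends, and all other edges are segments.
\end{theorem}

\noindent For drawings with one bend per edge, Bienstock and Dean \cite{BD92} proved a quadratic bound.

We do not know whether $\lcr(G)=O(\Delta\cdot\cn(G))$ holds for all graphs. The factor $\log k\log\log k$ enters only through Theorem \ref{an}, and only for planar graphs, so a better bound on their average stretch would carry over. This cannot remove the factor $\log k$, because every spanning tree of the square grid has logarithmic average stretch \cite{AKPW}. It would also be interesting to obtain the linear dependence on $\Delta$ of Theorem \ref{main} in polynomial time.

\end{document}
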